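\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\u}{{\bf u}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathsf F}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\pt}{{\mathsf p}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\vn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

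\title[Sharp Stability of Elastic Vortex Sheets]{Sharp Linear Stability of Compressible Vortex Sheets in 2D Elastodynamics: Large Variable Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vortex sheet problem of two-dimensional compressible elastodynamics, linearized around a variable background of arbitrary size. We determine the elastic states at which the energy estimate of Chen, Hu and Wang holds for short times. Three of the four subsonic velocities excluded in their theorem turn out to be harmless. At the fourth their estimate is false, and we prove an optimal substitute for backgrounds that solve the equations. At the other subsonic velocities the estimate is global in time and loses half a derivative of the interior source instead of one, which is optimal. In the supersonic zone a large background can carry modes with arbitrarily large growth rates, so the restriction to short times cannot be removed there.
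\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns vortex sheets for the equations of two-dimensional compressible elastic flow,
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\Dv(\rho\u)=0,\\
\u_t+\u\cdot\nabla\u+\rho^{-1}\nabla p=\sum_{j=1,2}\F_j\cdot\nabla\F_j,\\
(\F_j)_t+\u\cdot\nabla\F_j=\F_j\cdot\nabla\u,\qquad j=1,2.
\end{cases}
\end{equation}
Here $\rho$ is the density, $\u$ the velocity, $\F_1,\F_2$ the columns of the deformation gradient, and $p(\rho)$ a smooth pressure law with $c^2=p'(\rho)>0$.

Without elasticity, the linear theory with variable coefficients is due to Coulombel and Secchi \cite{CS}. For \eqref{sys}, Chen, Hu and Wang \cite{CHW1} analyzed the rectilinear sheets with velocities $\pm\bar v$ and with $|\F|=\bar F$ on both sides. In \cite{CHW2} they proved an estimate with loss of one derivative around small, compactly supported perturbations of such a sheet. They assume either that $\bar v^2>2c^2+\bar F^2$, or that $\bar v^2<\bar F^2$ and $4\bar v^2$ is none of the numbers
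\begin{equation}\label{four}
\bar F^2,\qquad \Big(\sqrt{\bar F^2+c^2}-\bar F\Big)^2,\qquad \bar F^2+c^2,\qquad \frac{\bar F^2(2c^2+\bar F^2)}{\bar F^2+c^2}.
\end{equation}
At these values two special frequencies collide. The last one was already singled out in \cite{CHW1}, where a constant-coefficient estimate with loss of two derivatives is proved for it. The nonlinear theory \cite{CHWWY} builds on \cite{CHW2}. Collisions of the same kind restrict the nonlinear result \cite{CHWY2} in three dimensions; see also \cite{CHWY1}. By a different method, secondary symmetrization \cite{T1}, Trakhinin \cite{T2} found a sufficient stability condition for shallow water MHD, which is formally \eqref{sys} with $\F_2=0$. For that method in two-dimensional MHD see \cite{MSTY}.

Our aim is to find the exact range of validity of the estimate of \cite{CHW2}, and the exact loss of derivatives. We assume neither smallness nor symmetry between the two sides. We give an explicit condition on the boundary values of the background that is necessary and sufficient for the estimate on short time intervals. For symmetric sheets it excludes only the last number in \eqref{four}. In the subsonic zone we obtain a stronger estimate, global in time. We also treat the remaining value, and we show by an example that the supersonic zone has no global estimate for large backgrounds.

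The main difficulty is that for a general background the poles of the system meet each other and the glancing frequencies, and the collisions move with $(t,x)$. We do not try to separate them. We treat one side at a time and use a single scalar equation, that of the outgoing mode of \cite{CHW1,CHW2}, which stays regular at all poles. The key point is that in the whole elliptic region of one side, poles included, the energy flux through the boundary is imaginary to leading order. This gains half a derivative for the full unknown there (Lemma \ref{Lell}). As a result each side imposes one linear relation on the pressure and the front, whatever happens on the other side, and the problem reduces to a $2\times2$ determinant.

The other tools are classical: Kreiss' symmetrizer \cite{K} at glancing points, a lower order decoupling as in \cite{C,CS}, and monotone cut-offs as in H\"ormander's propagation theorem \cite{H}. At the fourth value we use the multiplier of \cite{T1,T2}, written in terms of the Lagrangian displacement of \cite{FR}. The supersonic example rests on the over-reflection found by Miles \cite{M}. A related instability caused by repeated reflections in a strip is described in \cite{KOP}.

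The paper is arranged as follows. Section \ref{S2} states the results, and Section \ref{S3} para-linearizes the problem. Section \ref{S4} classifies the frequencies, and Section \ref{S5} gives the estimate near each of them. Section \ref{S6} proves the two main theorems. The fourth value is treated in Section \ref{S7}, and the supersonic example in Section \ref{S8}.

\section{Preliminaries and Main Results}\label{S2}

We use the formulation of \cite{CHW2}. The two sides of the sheet are marked by $\pm$, and the sign is omitted in formulas valid on both. Each side is parametrized by $\Omega=\{(t,x_1,x_2):x_2>0\}$, the physical height being $\Phi^\pm(t,x_1,x_2)$. Put $N=(-\p_1\Phi,1)$, and let $v$ and $F_j$ be the first components of $\u$ and $\F_j$. A \emph{background} consists of $U^\pm=(\rho,\u,\F_1,\F_2)^\pm$ and $\Phi^\pm$ such that
\begin{equation}\label{bg}
\begin{gathered}
U^\pm,\ \nabla_{t,x}\Phi^\pm\in W^{2,\infty}(\Omega),\qquad \inf\rho^\pm>0,\qquad \inf(\pm\p_2\Phi^\pm)>0,\\
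\p_t\Phi=\u\cdot N,\quad \F_j\cdot N=0\quad\text{in }\Omega,\qquad \Phi^+=\Phi^-,\quad\rho^+=\rho^-\quad\text{on }x_2=0.
\end{gathered}
\end{equation}
These are the hypotheses of \cite{CHW2} with smallness and compact support removed. A background need not solve \eqref{sys}. In these coordinates the physical derivatives are
\[
\p_y=(\p_2\Phi)^{-1}\p_2,\qquad \nabla=e_1\p_1+N\p_y,\qquad D=\p_t+v\p_1,\qquad X_j=\F_j\cdot\nabla=F_j\p_1,
\]
where $D$ is the material derivative.

The unknowns of the linear problem are the good unknown $\dot V=(\dot\rho,\dot\u,\dot\F_1,\dot\F_2)^\pm$ and the perturbation $\psi$ of the front. The interior source $f=L'\dot V$ has the components
\begin{equation}\label{lin}
\begin{split}
f_0&=D\dot\rho+\dot\u\cdot\nabla\rho+\rho\Dv\dot\u+\dot\rho\Dv\u,\\
f_\u&=D\dot\u+\dot\u\cdot\nabla\u+\nabla(c^2\dot\rho/\rho)-\textstyle\sum_j(X_j\dot\F_j+\dot\F_j\cdot\nabla\F_j),\\
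f_j&=D\dot\F_j+\dot\u\cdot\nabla\F_j-X_j\dot\u-\dot\F_j\cdot\nabla\u .
\end{split}
\end{equation}
Up to a constant invertible recombination, the boundary source $g=B'(\dot V,\psi)$ consists of the traces of
\begin{equation}\label{bc}
D^\pm\psi-(\dot\u+\psi\p_y\u)^\pm\cdot N,\quad X_j^\pm\psi-(\dot\F_j+\psi\p_y\F_j)^\pm\cdot N,\quad (\dot\rho+\psi\p_y\rho)^+-(\dot\rho+\psi\p_y\rho)^-.
\end{equation}
Let $\dot V^{\rm n}$ be the trace of $(\dot\rho,\dot\u\cdot N,\dot\F_j\cdot N)^\pm$.

Let $(\delta,\eta)$ be dual to $(t,x_1)$. For $\gamma\ge1$ put $\tau=\gamma+i\delta$ and $\Lambda=(|\tau|^2+\eta^2)^{1/2}$, and define
\[
\|z\|_k=\|\Lambda^kz\|_{L^2(\R^2)},\quad \vn{z}_k=\|\Lambda^kz\|_{L^2(\Omega)},\quad \|z\|_{k,\gamma}=\|e^{-\gamma t}z\|_k,\quad \vn{z}_{k,\gamma}=\vn{e^{-\gamma t}z}_k .
\]
We study the estimates
\begin{equation}\tag{E$_\mu$}
\gamma\vn{\dot V}_{0,\gamma}^2+\|\dot V^{\rm n}\|_{0,\gamma}^2+\|\psi\|_{1,\gamma}^2\le C\Big(\frac1{\gamma^{1+2\mu}}\vn{f}_{\mu,\gamma}^2+\frac1{\gamma^2}\|g\|_{1,\gamma}^2\Big),\qquad\gamma\ge\gamma_0 .
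\end{equation}
The estimate of \cite[Theorem 2.1]{CHW2} is (E$_1$), and (E$_{1/2}$) implies it because $\Lambda\ge\gamma$. We take $(\dot V,\psi)$ smooth with bounded support. The estimates extend by density.

To state the stability condition, put
\[
F=(F_1^2+F_2^2)^{1/2},\qquad b=c/|N|,\qquad A=(F^2+b^2)^{1/2},\qquad m=|v_+-v_-|.
\]
The \emph{state} at a boundary point is $(v_+,v_-,F_+,F_-,b)$. Note that $|N|(m,F_\pm,b)=(|\u^+-\u^-|,|\F^\pm|,c)$. Let $s_1\le s_2\le s_3\le s_4$ be the zeros $v_\pm-A_\pm$, $v_\pm+A_\pm$ of the quartic
\[
Q(s)=\big(A_+^2-(s-v_+)^2\big)\big(A_-^2-(s-v_-)^2\big).
\]
We denote by $\cS$ the open set of states that satisfy
\begin{align}
&\max_{[s_2,s_3]}Q>b^4,\label{H1}\\
&Q(v_+)\ne b^4,\qquad Q(v_-)\ne b^4,\label{H2}\\
&m\ne(A_+^2+b^2)^{1/2}+(A_-^2+b^2)^{1/2}.\label{H3}
\end{align}
A state is called \emph{subsonic} if $m<A_++A_-$, \emph{supersonic} if $m>A_++A_-$, and \emph{resonant} if \eqref{H2} fails.

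\begin{Theorem}\label{T1}
Consider any background \eqref{bg}.

{\rm(i)} Suppose that the closure of the set of its boundary states lies in $\cS$. Then there are $t_*,C,\gamma_0>0$ such that {\rm(E$_1$)} holds for all $(\dot V,\psi)$ supported in a slab $|t-t_0|\le t_*$, $t_0\in\R$. If all the states are subsonic, {\rm(E$_{1/2}$)} holds for these $(\dot V,\psi)$.

{\rm(ii)} Conversely, suppose that {\rm(E$_1$)} holds for all $(\dot V,\psi)$ supported in some neighborhood of a boundary point where $F_+F_-\ne0$. Then the state at that point lies in $\cS$.

{\rm(iii)} For a constant background with state in $\cS$, {\rm(E$_\mu$)} fails, even locally, if $\mu<1/2$ in the subsonic case and if $\mu<1$ in the supersonic case.
\end{Theorem}

\begin{Theorem}\label{T2}
Suppose that the closure of the set of boundary states consists of subsonic states of $\cS$ with $m\ne|A_+-A_-|$. Then {\rm(E$_{1/2}$)} holds with no restriction on the support of $(\dot V,\psi)$.
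\end{Theorem}

\begin{Remark}\label{Rsym}
For the rectilinear sheets of \cite{CHW2} we have $m=2|\bar v|$, $F_\pm=\bar F$ and $b=c$. The maximum in \eqref{H1} is $(\bar F^2+c^2-\bar v^2)^2$, so \eqref{H1} says that $\bar v^2<\bar F^2$ or $\bar v^2>2c^2+\bar F^2$. Condition \eqref{H3} then holds automatically, and \eqref{H2} excludes exactly the last number in \eqref{four}. Hence for $0<\bar v^2<\bar F^2$ there is a dichotomy. If $4\bar v^2$ is not that number, (E$_{1/2}$) holds globally around every background whose boundary states are close to the rectilinear one. If it is, (E$_1$) is false already for the constant background.
\end{Remark}

The failure at a resonant state is not an instability when the background solves the equations.

\begin{Theorem}\label{T3}
Suppose that the background satisfies the first and third equations of \eqref{sys}, and that on the boundary $\inf F_\pm>0$ and $\sup m/(F_++F_-)<1$. Then for all large $\gamma$ and all $(\dot V,\psi)$,
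\begin{equation}\label{E3}
\vn{\dot V}_{0,\gamma}+\|\psi\|_{1/2,\gamma}\le C\gamma^{-2}\big(\vn{f}_{1,\gamma}+\|g\|_{3/2,\gamma}\big).
\end{equation}
If $g=0$ and $f_0=f_1=f_2=0$, the right side can be replaced by $C\gamma^{-1}\vn{f}_{0,\gamma}$. For a constant resonant background with $F_+F_-\neq0$, the norm $\vn f_{1,\gamma}$ in \eqref{E3} cannot be replaced by $C_\gamma\vn f_{\mu,\gamma}$ with $\mu<1$.
\end{Theorem}

\begin{Remark}
For symmetric sheets Theorem \ref{T3} covers the whole zone $\bar v^2<\bar F^2$. It also covers every resonant state with $F_+F_-\ne0$. Indeed $Q(v_-)=b^4$ means $m^2=F_+^2+b^2F_-^2/A_-^2$, which is less than $(F_++F_-)^2$.
\end{Remark}

\begin{Theorem}\label{T4}
Let $\bar v^2>2c^2+\bar F^2$. There is a smooth steady solution of \eqref{sys} satisfying \eqref{bg}, with constant boundary state $(\bar v,-\bar v,\bar F,\bar F,c)$, for which the problem $f=0$, $g=0$ has nontrivial solutions $e^{\tau t+i\eta x_1}(V(x_2),\psi_0)$ with $\eta\in\R$, $V\in H^1(\R_+)$ and $\Re\tau$ arbitrarily large. In particular no estimate {\rm(E$_\mu$)} holds for it without a restriction on the support.
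\end{Theorem}

\begin{Remark}
Like the theorem of \cite{CHW2}, Theorems \ref{T1}--\ref{T3} concern a priori estimates. We make no claim about the nonlinear problem. We do not reprove the global supersonic estimate of \cite{CHW2} for small perturbations. We also leave open whether the condition $m\ne|A_+-A_-|$ can be dropped from Theorem \ref{T2}; for symmetric sheets it only says that the velocity jumps.
\end{Remark}

\section{Reduction of the System}\label{S3}

Let ${\bf n}=\pm N/|N|$ and ${\bf e}=(1,\p_1\Phi)/|N|$. Then
\[
c\nabla={\bf e}\,b\p_1+{\bf n}\,\p_\nu,\qquad \p_\nu=\kappa\p_2+\beta\p_1,\qquad \kappa=c|N|/|\p_2\Phi|>0,\qquad\beta=c\,{\bf n}\cdot e_1 .
\]
We pass to the unknowns $\zeta=e^{-\gamma t}\psi/|N|$ and
\[
W=(q,u,w,G_j,H_j)=e^{-\gamma t}\big(c\dot\rho/\rho,\ \dot\u\cdot{\bf n},\ \dot\u\cdot{\bf e},\ \dot\F_j\cdot{\bf n},\ \dot\F_j\cdot{\bf e}\big).
\]
Write $d=\tau+iv\eta$ for the symbol of $\gamma+D$. Up to terms of order zero with Lipschitz coefficients, \eqref{lin} becomes
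\begin{equation}\label{pr}
\begin{gathered}
dq+\p_\nu u+i\eta bw,\qquad du+\p_\nu q-i\eta\textstyle\sum_jF_jG_j,\qquad dw+i\eta bq-i\eta\sum_jF_jH_j,\\
dG_j-i\eta F_ju,\qquad dH_j-i\eta F_jw .
\end{gathered}
\end{equation}
Up to Lipschitz multiples of $\zeta$, \eqref{bc} becomes
\begin{equation}\label{prb}
u^\pm\mp d_\pm\zeta,\qquad G_j^\pm\mp i\eta F_j^\pm\zeta,\qquad q^+-q^- .
\end{equation}
Divided by $\kappa$, \eqref{pr} reads $E\p_2W+\cA W$. Here $EW=(u,q,0,\dots,0)$, and $\kappa\cA$ is $\tau I$ plus $i\eta$ times a real symmetric matrix.

We recall the para-differential calculus with a parameter \cite[Appendix B]{CS}. A symbol is in $\Gamma^k_r$ if $\|\p_{\delta,\eta}^\alpha a\|_{W^{r,\infty}(\R^2)}\le C_\alpha\Lambda^{k-|\alpha|}$ for all $\alpha$. We write $R_k$ for any operator of order $k$ in the norms $\|\cdot\|_l$, uniformly in $\gamma$ and $x_2$. Throughout, $\gamma$ is large and $\Re a=(a+a^*)/2$.
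\begin{itemize}
\item[(P1)] If $a\in\Gamma_0^k$ then $T_a=R_k$. If $a$ does not depend on $(t,x_1)$, $T_a$ is the Fourier multiplier.
\item[(P2)] If $a\in\Gamma_1^k$ and $a'\in\Gamma_1^{k'}$, then $T_a^*=T_{a^*}+R_{k-1}$ and $T_aT_{a'}=T_{aa'}+R_{k+k'-1}$. If both have regularity $2$, then $T_aT_{a'}=T_{aa'+a\sharp a'}+R_{k+k'-2}$, where $a\sharp a'=-i(\p_\delta a\,\p_ta'+\p_\eta a\,\p_1a')$.
\item[(P3)] If $a\in\Gamma_1^{2k}$ and $\Re a\ge c_0\Lambda^{2k}$ with $c_0>0$, then $\Re\langle T_az,z\rangle\ge\frac{c_0}2\|z\|_k^2$.
\item[(P4)] $\|az-T_az\|_1\lesssim\|z\|_0$ for $a\in W^{1,\infty}$. For $a\in W^{2,\infty}$ and $\p\in\{\gamma,\p_t,\p_1\}$, $\|a\p z-T_a\p z\|_1\lesssim\|z\|_0$.
\end{itemize}
Suppose that a smooth symbol $a$ of degree one is skew-Hermitian on $\gamma=0$. Then $\Re a=\gamma e$ with $e$ smooth of degree zero, and so
\begin{equation}\label{diss}
|\Re\langle T_az,z\rangle|\lesssim\gamma\|z\|_0^2,\qquad\text{and}\qquad \Re\langle T_az,z\rangle\gtrsim\gamma\|z\|_0^2\quad\text{if }e\ge c_0>0 .
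\end{equation}

Until the end of Section \ref{S5}, $f$ and $g=(g_+,g_-,g_0)$ denote the sources of the para-linearized problem
\begin{equation}\label{para}
E\p_2W+T_{\cA+\mathcal C}W=f,\qquad u^\pm|_{x_2=0}=\pm T_{d_\pm}\zeta+g_\pm,\qquad (q^+-q^-)|_{x_2=0}=g_0,
\end{equation}
where $\mathcal C\in W^{1,\infty}$ is the matrix of order zero. Fix $\mu\in\{\frac12,1\}$ and put
\begin{gather*}
Y=(q^+|_{x_2=0},\Lambda\zeta),\qquad \cE=\gamma^{1/2}\vn W_0+\|Y\|_0,\qquad \cD=\gamma^{-1/2-\mu}\vn f_\mu+\gamma^{-1}\|g\|_1,\\
\cR=\cD+(\cD\cE)^{1/2}+\gamma^{-1/2}\cE .
\end{gather*}
We will use without comment that $\vn f_{1/2}+\|g\|_1\le\gamma\cD$ and $\vn W_0\le\cR$, and that the traces of $q^\pm$ and $u^\pm$ have the form $R_0Y+R_0g$.

By (P4), $\cD$ is bounded by a constant times the square root of the right side of (E$_\mu$), plus $C\gamma^{-1}\cE$. By \eqref{prb}, the left side of (E$_\mu$) is bounded by $C\cE^2$ plus a constant times the right side. It therefore suffices to prove
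\begin{equation}\label{goal}
\cE\lesssim\cD .
\end{equation}
Since $\Re\cA=\gamma/\kappa$, integration by parts in $x_2$ and \eqref{diss} give the following.

\begin{Lemma}\label{Len}
On either side, $\gamma\vn W_k^2\lesssim\gamma^{-1}\vn{E\p_2W+T_\cA W}_k^2+\big|\Re\langle\Lambda^{2k}q,u\rangle|_{x_2=0}\big|$ for any $W$. In particular, $\cE\lesssim\cD+\|Y\|_0$.
\end{Lemma}

\section{Microlocalization}\label{S4}

Let $\cK$ be the closure of the range of the coefficient vector $(v,F_1,F_2,b,\kappa,\beta)^\pm$, and let $\cK_0$ be the closure of its boundary values. Both sets are compact. Let $\Sigma=\{\Lambda=1,\ \gamma\ge0\}$. A smooth function on $\cK\times\Sigma$, extended by homogeneity of degree $k$ and evaluated at the coefficients, is a symbol in $\Gamma_2^k$ whose $x_2$-derivative is in $\Gamma_1^k$. A \emph{cut-off} is such a function of degree zero, and we write $z_\chi=T_\chi z$.

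A symbol of degree $k$ that is smooth only near $\operatorname{supp}\chi$ is extended smoothly, keeping any sign conditions in use. By (P2), the choice of extension changes $T_aT_\chi$ only by $R_{k-2}$. We write $\chi\prec\chi'$ if $\chi'=1$ near $\operatorname{supp}\chi$.

\subsection{Poles and modes}
On each side put
\[
\sigma=d^2+F^2\eta^2,\qquad \omega^2=\sigma+b^2\eta^2=d^2+A^2\eta^2 .
\]
We take $\Re\omega>0$ for $\gamma>0$ and extend $\omega$ continuously to $\gamma=0$. The \emph{elliptic region} is $\cZ=\{\Re\omega>0\}$. Its complement consists of the \emph{glancing} points, where $\omega=0$, and the \emph{hyperbolic} points, where $\omega\in i\R\setminus\{0\}$. At a hyperbolic point $\p_\tau\omega=d/\omega>0$. The \emph{poles} are the zeros of $d\sigma$. They form a compact subset of $\cZ$.

Direct substitution shows that the vector
\[
\mathsf e(\omega)=\big(\sigma,\ -\omega d,\ -i\eta bd,\ -i\eta\omega F_j,\ \eta^2bF_j\big)
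\]
annihilates \eqref{pr} when $\p_\nu$ is replaced by $\omega$. The matrices $\cA$ and $E$ are symmetric, so the row $\ell=\Lambda^{-2}\mathsf e(\omega)$ satisfies
\begin{equation}\label{left}
\ell(\cA+\lambda E)=0,\qquad \lambda=\frac{\omega-i\beta\eta}\kappa,\qquad \ell EW=\frac{\sigma u-\omega dq}{\Lambda^2}.
\end{equation}
The same holds with $-\omega$ in place of $\omega$. Note that $\ell$ is smooth at the poles. We also introduce the rows
\[
\B_\pm=\big(-\omega_\pm/\Lambda,\ \pm\sigma_\pm/\Lambda^2\big).
\]

\begin{Lemma}\label{Lloc}
Let $\chi\prec\chi'$ and put $\cF_k=\vn f_k+\vn{W_{\chi'}}_k+\vn W_{k-1}\lesssim\vn f_k+\vn W_k$. On either side:

{\rm(a)} $\vn{E\p_2W_\chi+T_\cA W_\chi}_k\lesssim\cF_k$.

{\rm(b)} If $\omega\ne0$ on $\operatorname{supp}\chi$, then $y=T_{\ell E}W_\chi$ satisfies $\vn{\p_2y-T_\lambda y}_k\lesssim\cF_k$ and
\begin{equation}\label{ytr}
y|_{x_2=0}=\Lambda^{-1}T_dT_\B Y_\chi+R_{-1}Y+R_0g .
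\end{equation}

{\rm(c)} If $d\sigma\ne0$ on $\operatorname{supp}\chi$, then $\vn{W_\chi}_{k+1}\lesssim\vn{(q_\chi,u_\chi)}_{k+1}+\cF_k$. Moreover
\begin{equation}\label{two}
(\p_2+T_{i\beta\eta/\kappa})q_\chi+T_{M_1}u_\chi=h_1,\qquad (\p_2+T_{i\beta\eta/\kappa})u_\chi+T_{M_2}q_\chi=h_2,
\end{equation}
where $M_1=\sigma/(\kappa d)$, $M_2=d\omega^2/(\kappa\sigma)$ and $\vn h_k\lesssim\cF_k$.
\end{Lemma}

\begin{proof}
By (P2), the expression in (a) equals $T_\chi f+T_aW+R_{-1}W$ with $a\in\Gamma_1^0$ supported in $\operatorname{supp}\chi$. Since $T_aW=T_aW_{\chi'}+R_{-1}W$, (a) follows. For (b), apply $T_\ell$ and use \eqref{left} and the boundary conditions in \eqref{para}. For (c), note that the last five rows of \eqref{pr} contain no $\p_2$, and that their determinant with respect to $(w,G_j,H_j)$ is $d^3\sigma$. This gives the inequality. Eliminating these five unknowns from the first two rows is a left multiplication by a symbol of degree zero, and it gives \eqref{two}.
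\end{proof}

\subsection{Roots of the Lopatinskii determinant}
On $\cK_0\times\Sigma$ we have $b_+=b_-=b$. The determinant of the rows $\B_+,\B_-$ is $\Lambda^{-3}\Delta$, where
\[
\Delta=\sigma_+\omega_-+\sigma_-\omega_+=(\omega_++\omega_-)(\omega_+\omega_--b^2\eta^2).
\]

\begin{Lemma}\label{Lroot}
For a state in $\cS$, every zero of $\Delta$ has $\gamma=0$, $\eta\ne0$ and $d_+d_-\ne0$, and is of one of the following kinds.
\begin{itemize}
\item[(1)] The state is subsonic, both sides are elliptic, and the zero is simple in $\tau$.
\item[(2)] The state is supersonic, both sides are hyperbolic, and the zero is simple in $\tau$.
\item[(3)] Both sides are glancing, $m=|A_+-A_-|$, and $\delta+v_\pm\eta$ have the same sign.
\end{itemize}
Zeros of kind {\rm(1)} exist for subsonic states of $\cS$, and zeros of kind {\rm(2)} for supersonic ones. Near either kind, $\Delta=\Lambda^2e\,(\tau+is_0\eta)$, where $e\neq0$ is smooth of degree zero and $s_0$ is a real smooth function of the state.

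If \eqref{H1} or \eqref{H3} fails, then $\Delta$ has a zero with $\gamma>0$, or a multiple zero with $\gamma=0$ and $\omega_+\omega_-\neq0$. If $Q(v_\pm)=b^4$, then $\Delta$ vanishes at $d_\pm=0$, and both sides are elliptic there.
\end{Lemma}

\begin{proof}
For $\eta=0$ we have $\Delta=2\tau^3\ne0$. By conjugation we may take $\eta>0$. Write $\tau=-is\eta$ with $\Im s\ge0$, and $\omega_\pm=\eta\varpi_\pm(s)$. Then $\varpi^2=A^2-(s-v)^2$ and $(\varpi_+\varpi_-)^2=Q$. For real $s$, $\varpi$ is positive if $|s-v|<A$, lies in $i\R_+$ if $s<v-A$, and lies in $-i\R_+$ if $s>v+A$. The interval $(s_2,s_3)$ is the overlap of the two intervals $|s-v_\pm|<A_\pm$ in the subsonic case, and the gap between them in the supersonic case. Hence $\varpi_+\varpi_->0$ on $(s_2,s_3)$, while $\varpi_+\varpi_-<0$ outside $[s_1,s_4]$.

Consider the factor $\varpi_+\varpi_--b^2$. The quartic $Q-b^4$ has one simple zero on each side of $[s_1,s_4]$, and these are not zeros of the factor. Since $Q\le0$ on $[s_1,s_2]\cup[s_3,s_4]$, its other two zeros lie in $(s_2,s_3)$ or are not real. They are real and simple, double, or non-real according as the maximum in \eqref{H1} is greater than, equal to, or less than $b^4$. The real ones are zeros of the factor. So is a zero with $\Im s>0$, because there $\Re\varpi_\pm>0$ excludes $\varpi_+\varpi_-=-b^2$.

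The factor $\varpi_++\varpi_-$ can vanish only for real $s$, and only if $\varpi_+=\varpi_-=0$ or $s$ lies in the gap. The first alternative gives kind (3), because \eqref{H1} excludes $m=A_++A_-$. In the gap one of $|\varpi_\pm|$ increases from $0$ and the other decreases to $0$, with nonzero derivatives. So there is exactly one zero there, and it is simple. It is also a zero of the other factor exactly when $|\varpi_\pm|=b$ at it, that is, when \eqref{H3} fails.

Finally, $d_\pm=0$ means $s=v_\pm$, which is not in the gap and not glancing for that side. It is a zero of $\Delta$ exactly when $Q(v_\pm)=b^4$, and then it lies in the overlap. The factorization follows from the implicit function theorem. The function $s_0$ is real because the vanishing factor is real, or purely imaginary, for real $s$.
\end{proof}

\section{Estimates in Each Case}\label{S5}

In this section the states of $\cK_0$ lie in $\cS$. For each $\pt_0\in\cK_0\times\Sigma$ we look for a cut-off $\chi$, equal to $1$ near $\pt_0$, such that
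\begin{equation}\label{loc}
\|Y_\chi\|_0\lesssim\cR .
\end{equation}

\subsection{Case 1 -- the elliptic region of one side}
The following lemma makes no reference to the frequencies of the other side.

\begin{Lemma}\label{Lell}
If the cut-off $\chi$ is supported in the region $\cZ$ of one side, then on that side
\[
\vn{W_\chi}_{1/2}\lesssim\cD+\cE,\qquad \|T_dT_\B Y_\chi\|_0\lesssim\gamma\cD+\cE .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1.} Take $\chi\prec\chi'$ with $\chi'$ supported in $\cZ$. There $\Re\lambda\gtrsim\Lambda$. Multiplying the equation of Lemma \ref{Lloc}(b) by $\Lambda^{2k}\bar y$ and using (P3), we get
\begin{equation}\label{yell}
\|y|_{x_2=0}\|_k+\vn y_{k+1/2}\lesssim\cF_{k-1/2}.
\end{equation}
With $k=1$ and \eqref{ytr}, this gives
\begin{equation}\label{rel}
\|T_dT_\B Y_\chi\|_0\lesssim\gamma\cD+\cE+\vn{W_{\chi'}}_{1/2}.
\end{equation}
So the second assertion follows from the first, applied to $\chi'$.

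\emph{Step 2.} Suppose that $\operatorname{supp}\chi$ contains no pole. Let $\tilde y$ be defined like $y$, with $-\omega$ in place of $\omega$. The same computation gives $\vn{\tilde y}_{1/2}\lesssim\|\tilde y|_{x_2=0}\|_0+\cF_{-1/2}\lesssim\cD+\cE$. By \eqref{yell} with $k=0$, $y$ satisfies the same bound. Since $d\sigma\omega\ne0$, the pair $(y,\tilde y)$ determines $(q_\chi,u_\chi)$ up to $R_{-1}W$. Lemma \ref{Lloc}(c) now gives the first assertion.

\emph{Step 3.} In general we may enlarge $\chi$ within $\cZ$ so that it equals $1$ near all the poles. Step 2 applies to $\chi'-\chi$, so
\begin{equation}\label{edge}
\vn{W_{\chi'}}_{1/2}\lesssim\vn{W_\chi}_{1/2}+\cD+\cE .
\end{equation}
We estimate the flux $J=\Re\langle q_\chi,\Lambda u_\chi\rangle|_{x_2=0}$. Write $Y_\chi=(Y_1,Y_2)$. By \eqref{para}, $q_\chi=Y_1+R_0g$ and $\Lambda u_\chi=\pm T_dY_2+R_0Y+R_1g$ on the boundary. Since $T_d^*=-T_d+2\gamma+R_0$,
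\[
J=\mp\Re\langle T_dY_1,Y_2\rangle+O\big(\gamma(\cD+\cE)^2\big).
\]
Applying $T_{\Lambda/\omega}$ in \eqref{rel} and using \eqref{edge}, we find
\[
\big\|T_dY_1\mp T_{d\sigma/(\omega\Lambda)}Y_2\big\|_0\lesssim\gamma\cD+\cE+\vn{W_\chi}_{1/2}.
\]
On $\cZ\cap\{\gamma=0\}$ the functions $\sigma$ and $\omega$ are real and $d$ is imaginary. So \eqref{diss} applies to $d\sigma/(\omega\Lambda)$, and
\[
|J|\lesssim\gamma(\cD+\cE)^2+\cE\vn{W_\chi}_{1/2}.
\]
Now Lemma \ref{Len} for $W_\chi$ with $k=1/2$, Lemma \ref{Lloc}(a) and \eqref{edge} give
\[
\gamma\vn{W_\chi}_{1/2}^2\lesssim\gamma(\cD+\cE)^2+\vn{W_\chi}_{1/2}^2 .
\]
The last term is absorbed for large $\gamma$.
\end{proof}

\subsection{Case 2 -- points where $\Delta\ne0$}

\begin{Lemma}\label{Lone}
Let $\pt_0\in\cK_0\times\Sigma$ and $\e>0$. For either side and every cut-off supported close enough to $\pt_0$,
\[
\|\B(\pt_0)Y_\chi\|_0\le\e\|Y_\chi\|_0+C\cR .
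\]
\end{Lemma}

\begin{proof}
If $\omega(\pt_0)\ne0$, it suffices by continuity of $\B$ and (P3) to show $\|T_\B Y_\chi\|_0\lesssim\cR$. At an elliptic point this follows from Lemma \ref{Lell}, because $\gamma\|z\|_0\lesssim\|T_dz\|_0$ by \eqref{diss}. At a hyperbolic point $\lambda$ is imaginary on $\gamma=0$ and $\p_\tau\lambda>0$. Then \eqref{diss} and Lemma \ref{Lloc}(b) give $\|y|_{x_2=0}\|_0\lesssim\gamma^{-1/2}\cF_0\lesssim\cR$. We conclude by \eqref{ytr}, since $d\ne0$.

Let $\pt_0$ be glancing. Then $d\sigma\ne0$, and $\B(\pt_0)$ is a multiple of $(0,1)$. In \eqref{two} write $M_j=\gamma e_j+i\alpha_j$, with $e_j$ and $\alpha_j$ real and smooth. At $\pt_0$ we have $\alpha_1\ne0$, $\alpha_2=0$ and $e_2=2A^2/(\kappa b^2)>0$. Put $\varkappa=\alpha_2/\alpha_1$, and let $\mathsf S$ be the Hermitian symbol of the form
\[
\mathcal Q=|u|^2+\varkappa|q|^2-2\e\Re(q\bar u)-K\frac\gamma{\alpha_1}\Im(q\bar u).
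\]
For frozen coefficients and $h=0$, the derivative of $\mathcal Q$ along \eqref{two} is
\[
\gamma\Big[(2\e e_2-K\varkappa)|q|^2+(K+2\e e_1)|u|^2-2(e_2+\varkappa e_1)\Re(q\bar u)\Big].
\]
Choose $K$ so large that the bracket is positive definite at $\pt_0$. Near $\pt_0$ it remains so, and $\mathcal Q-\frac14|u|^2+3\e^2|q|^2$ is positive definite too. With $z=(q_\chi,u_\chi)$, (P2) and (P3) give
\[
\p_2\Re\langle T_{\mathsf S}z,z\rangle\ge-C\big(\gamma^{-1}\|h\|_0^2+\|W\|_0^2\big).
\]
Integrating in $x_2$ and using (P3) on the boundary, we obtain $\frac14\|u_\chi\|_0^2\le3\e^2\|q_\chi\|_0^2+C\cR^2$ there. Since $d(\pt_0)\ne0$, the second component of $Y_\chi$ has norm at most $C_0\|u_\chi\|_0+C\cR$, with $C_0$ depending only on $\pt_0$. As $\e$ is arbitrary, the lemma follows.
\end{proof}

If $\Delta(\pt_0)\ne0$, the rows $\B_+(\pt_0)$ and $\B_-(\pt_0)$ are independent. Lemma \ref{Lone} for both sides, with $\e$ small, then gives \eqref{loc}. This covers the collisions responsible for the first three numbers in \eqref{four}.

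\subsection{Case 3 -- subsonic roots}
Let $\pt_0$ be a zero of kind (1) or (2), and let $\chi$ be supported near it. We claim that \eqref{loc} follows from
\begin{equation}\label{both}
\|T_{d_\pm}T_{\B_\pm}Y_\chi\|_0\lesssim\gamma\cR\qquad\text{for both signs}.
\end{equation}
Indeed $d_\pm\ne0$, so \eqref{both} gives $\|T_{\B_\pm}Y_\chi\|_1\lesssim\gamma\cR$. Apply the adjugate of the matrix with rows $\B_\pm$, and then the factorization in Lemma \ref{Lroot}. This yields $\|T_{\tau+is_0\eta}Y_\chi\|_0\lesssim\gamma\cR$, and \eqref{diss} gives \eqref{loc}.

For kind (1), \eqref{both} is contained in Lemma \ref{Lell}.

\subsection{Case 4 -- supersonic roots}
In this case and the next, $W$ is supported in $|t-t_0|\le t_*$, and we use cut-offs that decrease in time. Let $\varrho$ be the squared distance to $\pt_0$ in $\cK\times\Sigma$. Given $\e,K>0$, choose smooth functions $\phi$ and $\vartheta$ as follows. The function $\phi$ is nonincreasing, equals $1$ on $(-\infty,3\e]$ and $0$ on $[4\e,\infty)$, and $\tilde\phi=\sqrt{-\phi\phi'}$ is smooth. The function $\vartheta$ has bounded derivatives, $|\vartheta|\le2\e$, and $\vartheta'=K$ on $[-\e/K,\e/K]$. Put
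\begin{equation}\label{mono}
\chi=\phi\big(\varrho+\vartheta(t-t_0)\big).
\end{equation}
Then $\chi\in\Gamma_2^0$ uniformly in $t_0$, $\chi=1$ for $\varrho\le\e$, and $\chi=0$ for $\varrho\ge6\e$. Lemma \ref{Lloc} remains valid for such $\chi$.

\begin{Lemma}\label{Lprop}
Let $\gamma=0$ at $\pt_0$, and let $E'$ be a constant Hermitian matrix. Let $\cM$ be a smooth symbol of degree one that, near $\pt_0$, is holomorphic in $\tau$ and skew-Hermitian on $\gamma=0$, with $\p_\tau\cM(\pt_0)>0$. Let $Z$ be obtained from $W$ by applying operators with symbols in $\Gamma_1^0$, and put $h=E'\p_2Z+T_\cM Z$. If $\e$ is small, $K$ is large and $t_*\le\e/(2K)$, then for $k\in\{\frac12,1\}$
\[
c_0\gamma\vn{Z_\chi}_k^2\le\langle E'\Lambda^kZ_\chi,\Lambda^kZ_\chi\rangle|_{x_2=0}+C\big(\gamma^{-1}\vn{h_\chi}_k^2+\vn Z_{k-1/2}^2+\vn W_0^2\big).
\]
\end{Lemma}

\begin{proof}
By (P2), $E'\p_2Z_\chi+T_\cM Z_\chi=h_\chi+T_{\mathcal H}Z+R_{-1}Z$, where
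\[
\mathcal H=E'\p_2\chi+\cM\sharp\chi-\chi\sharp\cM=\phi'\cdot\big(\vartheta'\p_\tau\cM+\mathcal H_0\big).
\]
Here $\mathcal H_0\in\Gamma_1^0$ does not depend on $K$. We may replace $\vartheta'$ by $K$. Indeed, the difference is a symbol $a\in\Gamma_1^0$ that vanishes for $|t-t_0|\le2t_*$. Write $W=\theta(t)W$ with $\theta$ supported in that interval. Then (P4) and (P2) give $\vn{T_aZ}_1\lesssim\vn W_0$.

Fix $K$ so that $\mathcal H_1=K\p_\tau\cM+\mathcal H_0$ satisfies $\Re\mathcal H_1\ge1$ for $\varrho\le7\e$. By (P2) and (P3),
\[
\Re\langle\Lambda^kT_{\phi'\mathcal H_1}Z,\Lambda^kZ_\chi\rangle=-\Re\langle T_{\mathcal H_1}\Lambda^kT_{\tilde\phi}Z,\Lambda^kT_{\tilde\phi}Z\rangle+O(\|Z\|_{k-1/2}^2)\le C\|Z\|_{k-1/2}^2 .
\]
Now pair the equation with $\Lambda^{2k}Z_\chi$, integrate in $x_2$, and apply \eqref{diss} to $\cM$.
\end{proof}

Let $\pt_0$ be of kind (2), take $\mu=1$, and consider either side. We first correct the outgoing mode. For a row $\ell_{-1}\in\Gamma_1^{-1}$ with $\p_2\ell_{-1}\in\Gamma_0^{-1}$, put $y=T_{(\ell+\ell_{-1})E}W$. Applying $T_{\ell+\ell_{-1}}$ to \eqref{para} and using (P2), we get
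\[
-\p_2y+T_\lambda y=T_{\ell(\cA+\lambda E)}W+T_{\ell_{-1}(\cA+\lambda E)+\mathsf r}W+R_0f+R_{-1}W,
\]
where $\mathsf r=\ell\mathcal C-\p_2\ell E+\ell\sharp\cA+\lambda\sharp\ell E$ is Lipschitz in $(t,x_1,x_2)$.

Near $\pt_0$ we have $d\sigma\omega\ne0$. So the kernel of $\cA+\lambda E$ is spanned by $\ell^\top$, and $\ell E\ell^\top=-2d\sigma\omega/\Lambda^4\ne0$. Hence the equation $\ell_{-1}(\cA+\lambda E)+\mathsf r=\lambda_0\ell E$ can be solved near $\pt_0$ for $\ell_{-1}$ and a scalar $\lambda_0\in\Gamma_1^0$, linearly in $\mathsf r$ and with smooth coefficients. With this choice, for every $\chi\in\Gamma_2^0$ supported near $\pt_0$,
\begin{equation}\label{corr}
\vn{T_\chi(-\p_2y+T_\lambda y)}_k\lesssim\vn f_k+\vn{y_\chi}_k+\vn W_{k-1}.
\end{equation}

Take two cut-offs $\chi,\chi'$ of the form \eqref{mono}, with parameters $6\e<\e'$. Lemma \ref{Lprop} with $E'=-1$, $\cM=\lambda$, $Z=y$, $k=1/2$ and the cut-off $\chi'$ gives $\vn{y_{\chi'}}_{1/2}\lesssim\cR$. Next apply it with $Z=y_{\chi'}$, $k=1$ and the cut-off $\chi$. Since $\chi\prec\chi'$, replacing $y$ by $y_{\chi'}$ changes both sides of \eqref{corr} only by $O(\vn W_0)$. We obtain
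\[
\|T_\chi y_{\chi'}|_{x_2=0}\|_1\lesssim\gamma^{-1/2}\vn f_1+\cR\lesssim\gamma\cR .
\]
On the boundary $T_\chi y_{\chi'}=T_{\ell E}W_\chi+R_{-1}Y+R_{-1}g$. So \eqref{ytr} gives \eqref{both} for every time-independent cut-off supported in $\{\varrho<\e\}$, and \eqref{loc} follows.

\subsection{Case 5 -- both sides glancing}
Let $\pt_0$ be of kind (3). Choose $\hat\eta\in\{\eta,-\eta\}$ with the common sign of $\delta+v_\pm\eta$. Put $\hat u=T_{i\hat\eta/d}u$ and $Z=(q^+,\hat u^+,q^-,\hat u^-)$. In these unknowns, and with the two equations interchanged, \eqref{two} has on each side the principal part $E'\p_2+\cM$, where
\[
E'=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \cM=\frac1\kappa\begin{pmatrix}i\hat\eta\,\omega^2/\sigma&i\beta\eta\\ i\beta\eta&\sigma/(i\hat\eta)\end{pmatrix}.
\]
This symbol is skew-Hermitian on $\gamma=0$. At $\pt_0$ we have $\sigma=-b^2\eta^2$, so
\[
\p_\tau\cM=\frac{2(\delta+v\eta)}{\kappa\hat\eta}\operatorname{diag}(b^{-2},1)>0\qquad\text{on both sides}.
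\]
We apply Lemma \ref{Lprop} to the resulting $4\times4$ system with $k=1/2$.

By (P2), $h=R_0f+T_aW+T_{a'}W+R_{-1}W$, where $a\in\Gamma_1^0$, and $a'\in\Gamma_2^1$ vanishes near $\pt_0$. Hence $\vn{h_\chi}_{1/2}\lesssim\vn f_{1/2}+\vn{W_\chi}_{1/2}+\vn W_0$. By Lemma \ref{Lloc}(c), $\vn{W_\chi}_{1/2}\lesssim\vn{Z_\chi}_{1/2}+\cR$. On the boundary,
\[
q^+_\chi-q^-_\chi=R_0g,\qquad \hat u^+_\chi+\hat u^-_\chi=R_{-1}Y+R_0g .
\]
So the boundary term $2\sum_\pm\Re\langle\Lambda q^\pm_\chi,\hat u^\pm_\chi\rangle$ is $O\big((\gamma\cD+\cE)(\cD+\cE)\big)=O(\gamma\cR^2)$. The lemma therefore gives $\vn{W_\chi}_{1/2}\lesssim\cR$. By Lemma \ref{Lloc}(a),
\[
\|EW_\chi|_{x_2=0}\|_0^2\le2\vn{W_\chi}_{1/2}\vn{E\p_2W_\chi}_{-1/2}\lesssim\cR^2 .
\]
Since $d\ne0$, this implies \eqref{loc}.

\section{Proof of the Main Theorems}\label{S6}

\subsection{Sufficiency}
By Lemma \ref{Lroot}, Cases 2--5 exhaust $\cK_0\times\Sigma$. By compactness, finitely many cut-offs satisfying \eqref{loc} have $\sum\chi^2\ge1$ on this set. We let $t_*$ be the least of the corresponding lengths. Then (P2) and (P3) give $\|Y\|_0\lesssim\cR$, and Lemma \ref{Len} gives
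\[
\cE\lesssim\cD+(\cD\cE)^{1/2}+\gamma^{-1/2}\cE .
\]
This proves \eqref{goal} for large $\gamma$. We needed $\mu=1$ only in Case 4, which does not occur for subsonic states. We needed the restriction on the support only in Cases 4 and 5, which do not occur under the hypotheses of Theorem \ref{T2}. This proves Theorem \ref{T1}(i) and Theorem \ref{T2}. \qed

\subsection{Necessity and optimality}\label{Snec}
Suppose that (E$_1$) holds near a boundary point $x_0$. Apply it with $\gamma=1/\e$ to $\dot V((\cdot-x_0)/\e)$ and $\e\psi((\cdot-x_0)/\e)$. All five terms scale in the same way. As $\e\to0$, the rescaled principal coefficients tend to their values at $x_0$ in $W^{1,\infty}_{\rm loc}$, and those of order zero tend to $0$. So (E$_1$) holds globally, with $\gamma=1$, for the frozen problem \eqref{pr}--\eqref{prb}. For a constant background the same argument applies to every (E$_\mu$).

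If the coefficients do not depend on $(t,x_1)$, we may test an estimate with the functions $e^{\tau t+i\eta x_1}\theta(\e t,\e x_1)(W(x_2),\zeta)$ and let $\e\to0$. This gives the same estimate at the single frequency $(\tau,\eta)$, for all $W\in H^1(\R_+)$. For fixed $\gamma$, (E$_\mu$) thus implies
\begin{equation}\label{freq}
\Lambda|\zeta|\le C\big(\Lambda^\mu\|f\|_{L^2(\R_+)}+\Lambda|g|\big),
\end{equation}
where $f$ and $g$ now denote \eqref{pr} and \eqref{prb}.

On each side the decaying solution of \eqref{pr},
\[
W_*=\omega^{-1}\mathsf e(-\omega)\,e^{-(\omega+i\beta\eta)x_2/\kappa},
\]
has the traces $q=\sigma/\omega$, $u=d$ and $G_j=i\eta F_j$. Take $\zeta=1$ and $W^\pm=\pm W_*^\pm$. Then $f=0$, and the only nonzero component of $g$ is
\[
g_0=q^+-q^-=\Delta/(\omega_+\omega_-),
\]
which is homogeneous of degree one. Below, $s_0$ is a real root, $\tau=\gamma-is_0\eta$, $\gamma$ is fixed and $\eta\to\infty$. The function $\theta$ is smooth, supported in $[0,1]$, and $\theta(0)=1$.

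\emph{Failure of \eqref{H1} or \eqref{H3}.} By Lemma \ref{Lroot} there are two possibilities. Either $g_0=0$ at a frequency with $\gamma>0$, which we rescale to $\gamma=1$, or there is a multiple root, at which $g_0=O(\eta^{-1})$. Both contradict \eqref{freq}.

\emph{Failure of \eqref{H2}.} Suppose, say, that $Q(v_-)=b^4$ and $F_-\ne0$. Take $s_0=v_-$. Then $d_-=\gamma$, $g_0=O(1)$ and $|\sigma_-/\omega_-|\sim\eta$. So replacing $W^-$ by $-(1+\alpha)W_*^-$, with a suitable $\alpha=O(\eta^{-1})$, makes $q^+=q^-$.

This creates the error $-\gamma\alpha$ in the condition for $u^-$. We remove it by adding $\gamma\alpha\theta(\eta x_2)$ to $u^-$, at the cost $\|f\|_{L^2}=O(\eta^{-1/2})$. It also creates errors in the conditions for $G_j^-$. We remove them by adding multiples of $\theta(x_2/\e)$ to $G_j^-$. The cost tends to $0$ with $\e$, because \eqref{pr} contains no $\p_2G_j$. We arrive at
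\[
\zeta=1,\qquad g=0,\qquad \|f\|_{L^2(\R_+)}=O(\eta^{-1/2}).
\]
This contradicts \eqref{freq} with $\mu=1$, which completes the proof of Theorem \ref{T1}(ii). It also contradicts $\Lambda^{1/2}|\zeta|\le C_\gamma\Lambda^\mu\|f\|_{L^2}$ for $\mu<1$, which proves the last assertion of Theorem \ref{T3}.

\emph{States in $\cS$.} At a root of kind (1) we have $g_0=O(1)$. Subtracting $g_0\theta(\eta x_2)$ from $q^+$ gives $g=0$ and $\|f\|_{L^2}=O(\eta^{1/2})$. So \eqref{freq} forces $\mu\ge1/2$. At a root of kind (2) we have $g_0=O(1)$, $\Re\omega_+=O(1)$ and $|\sigma_+|\sim\eta^2$. The solution
\[
W'=\frac{1}{2\sigma}e^{-i\beta\eta x_2/\kappa}\big(\mathsf e(\omega)e^{\omega x_2/\kappa}+\mathsf e(-\omega)e^{-\omega x_2/\kappa}\big)
\]
of \eqref{pr} on the side $+$ is bounded on $[0,1]$ uniformly in $\eta$. Its traces are $q=1$ and $u=G_j=0$. Subtracting $g_0\theta(x_2)W'$ from $W^+$ gives $g=0$ and $\|f\|_{L^2}=O(1)$. So \eqref{freq} forces $\mu\ge1$. This proves Theorem \ref{T1}(iii). \qed

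\section{The Resonant States}\label{S7}

We prove the estimates of Theorem \ref{T3}. We return to \eqref{lin}--\eqref{bc}. All norms in this section carry the weight $e^{-\gamma t}$, and we omit the subscript $\gamma$. The components of $g$ that involve $\dot\u$ and $\dot\rho$ can be lifted to a function $\dot V'$ with $\gamma^2\vn{\dot V'}_0+\vn{L'\dot V'}_1\lesssim\|g\|_{3/2}$. We may therefore assume that they vanish and that $\dot V$ lies in the weighted $H^2$ space. The other components of $g$ will not be used.

\subsection{The displacement}
Let $\xi$ be the solution in the weighted $H^1$ space of the transport equation $D\xi-\xi\cdot\nabla\u=\dot\u$. Put
\[
r_0=\dot\rho+\Dv(\rho\xi),\qquad r_j=\dot\F_j-X_j\xi+\xi\cdot\nabla\F_j .
\]
The equations assumed for the background give $[D,X_j]=0$ and
\[
Dr_0+r_0\Dv\u=f_0,\qquad Dr_j-r_j\cdot\nabla\u=f_j .
\]
The second identity is the Jacobi identity for the fields $D$, $X_j$ and $\xi\cdot\nabla$. Hence $r=(r_0,r_1,r_2)$ is in $H^1$, and $\gamma\vn r_1\lesssim\vn{(f_0,f_1,f_2)}_1$.

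The functions ${\bf a}_0=D\xi$, ${\bf a}_j=X_j\xi$ and $P=c^2\dot\rho/\rho$ are then in $H^1$. Put
\[
\mathcal N=\vn{({\bf a}_0,{\bf a}_1,{\bf a}_2,P)}_0,\qquad \mathcal G=\vn{f_\u}_0+\vn r_1 .
\]
We have $\gamma\vn\xi_0\lesssim\mathcal N$ and $\vn{\dot V}_0\lesssim\mathcal N+\gamma^{-1}\mathcal G$. The equations become
\begin{equation}\label{disp}
D{\bf a}_0-\sum_jX_j{\bf a}_j+\nabla P=h,\qquad D{\bf a}_j=X_j{\bf a}_0,\qquad \Dv\xi=-\frac P{c^2}+\frac{r_0-\xi\cdot\nabla\rho}\rho,
\end{equation}
with $\vn h_0\lesssim\mathcal N+\mathcal G$.

Let ${\bf w}\in W^{2,\infty}$ be a field with ${\bf w}\cdot N=\p_t\Phi$, and put $\mathsf T=\p_t+w_1\p_1$ and ${\bf y}=\mathsf T\xi-\xi\cdot\nabla{\bf w}$. Differentiation gives
\begin{equation}\label{lie}
\Dv{\bf y}=\mathsf T\Dv\xi-\xi\cdot\nabla\Dv{\bf w},\qquad {\bf y}\cdot N=\mathsf T(\xi\cdot N)-(\xi\cdot N)\,\p_y{\bf w}\cdot N .
\end{equation}
Taking ${\bf w}=\u$, we see that on the boundary $\xi^\pm\cdot N$ and $\psi$ solve the same transport equation. Hence $\xi^\pm\cdot N=\psi$ there.

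In a strip along the boundary, $F$ is bounded below. In that strip $\mathcal N$ controls $\gamma\xi$, $\p_t\xi$ and $\p_1\xi$. The last equation of \eqref{disp} then controls $\p_2(\xi\cdot N)$, and the first controls $\vn{\p_2P}_{-1}$. By the trace inequality,
\begin{equation}\label{tr}
\|\psi\|_{1/2}+\|P^\pm|_{x_2=0}\|_{-1/2}\lesssim\mathcal N+\gamma^{-1}\mathcal G .
\end{equation}

\subsection{The energy identity}
Let $0\le\theta(x_2)\le1$ be supported in that strip, with $\theta(0)=1$. Put
\[
\lambda_j^\pm=\pm\theta(x_2)\Big(\frac{v_+-v_-}{F_++F_-}\,\frac{F_j^\pm}{F_\pm}\Big)\Big|_{x_2=0},\qquad {\bf w}=\u-\sum_j\lambda_j\F_j .
\]
Then $\sup(\lambda_1^2+\lambda_2^2)<1$, and $\mathsf T^+=\mathsf T^-$ on the boundary. We multiply the first equation of \eqref{disp} by $e^{-2\gamma t}{\bf y}$ and integrate over both sides with respect to the physical volume.

We have $\mathsf T\xi={\bf a}_0-\sum\lambda_j{\bf a}_j$, and $|\p_1\xi|\lesssim|{\bf a}_1|+|{\bf a}_2|$ on $\operatorname{supp}\theta$. Using the second equation of \eqref{disp}, we find
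\[
\mathsf T\xi\cdot\Big(D{\bf a}_0-\sum_jX_j{\bf a}_j\Big)=D\Big(\frac12|{\bf a}|^2-\sum_j\lambda_j{\bf a}_0\cdot{\bf a}_j\Big)+\p_1\big(O(|{\bf a}|^2)\big)+O(|{\bf a}|^2),
\]
where $|{\bf a}|^2=\sum_{j=0}^2|{\bf a}_j|^2$. The density in parentheses is positive definite. The part $-\xi\cdot\nabla{\bf w}$ of the multiplier contributes $O(\mathcal N^2)$ after an integration by parts.

The pressure term gives the integral of $-e^{-2\gamma t}P\Dv{\bf y}$ and a boundary term. By \eqref{lie} and \eqref{disp}, the former equals $\gamma\int e^{-2\gamma t}P^2/c^2+O(\mathcal N^2+\mathcal N\mathcal G)$. On the boundary $P^+-P^-=k_0\psi$ and ${\bf y}^\pm\cdot N=\mathsf T\psi+k_\pm\psi$, with Lipschitz functions $k_0,k_\pm$. So the boundary term is, up to sign,
\[
\int_{\R^2}e^{-2\gamma t}\big(k_0\psi\,\mathsf T\psi+k_+P^+\psi-k_-P^-\psi\big)=O\Big(\gamma\|\psi\|_0^2+\sum_\pm\|P^\pm\|_{-1/2}\|\psi\|_{1/2}\Big).
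\]
Using \eqref{tr} and $\gamma\|\psi\|_0^2\le\|\psi\|_{1/2}^2$, we conclude that
\[
\gamma\mathcal N^2\lesssim\mathcal N^2+\mathcal N\mathcal G+\gamma^{-2}\mathcal G^2 .
\]
Hence $\vn{\dot V}_0+\|\psi\|_{1/2}\lesssim\gamma^{-1}\mathcal G$ for large $\gamma$. In general $\mathcal G\lesssim\gamma^{-1}\vn f_1$, and $\mathcal G=\vn f_0$ if $f_0=f_1=f_2=0$. Together with Section \ref{Snec}, this proves Theorem \ref{T3}. \qed

\section{A Supersonic Counterexample}\label{S8}

We prove Theorem \ref{T4}. We may take $\bar v>0$. Let $\rho$ be constant, and let $\Phi^\pm=\pm x_2$, $\u^\pm=\pm\bar ve_1$, $\F_2^\pm=0$, $\F_1^-=\bar Fe_1$ and $\F_1^+=F(x_2)e_1$. Here $F$ is smooth and nondecreasing, equals $\bar F$ near $0$, is constant for $x_2\ge1$, and satisfies
\[
\bar v^2-c^2<F(1)^2<\bar v^2,\qquad F'>0\ \text{ where }F^2=\bar v^2-c^2 .
\]
This is a steady solution of \eqref{sys}. Let $\eta>0$ and $\tau=-is\eta$, with $s$ in a small fixed half-disc $|s|\le\e_0$, $\Im s\ge0$. Put $\alpha(x_2)=(s-\bar v)^2-F(x_2)^2$, which does not vanish.

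On the side $+$ take $\dot\u=d\xi$, $\dot\F_1=i\eta F\xi-\xi_2F'e_1$, $\dot\F_2=0$ and $q=c\dot\rho/\rho=-c\Dv\xi$. Then $f=0$ reduces to $\eta^2\alpha\xi=c\nabla q$, that is, to
\begin{equation}\label{ode}
c^2(q'/\alpha)'=\eta^2(c^2/\alpha-1)q .
\end{equation}
Let $q$ be the solution equal to $\exp(-\eta x_2\sqrt{1-\alpha/c^2})$ for $x_2\ge1$. It is holomorphic in $s$ and decays. On the side $-$ take a multiple of $W_*$. With $\omega_\pm,\sigma_\pm$ evaluated on the boundary, the conditions $g=0$ can be met with $\psi\neq0$ if
\[
\mathsf R_\eta(s):=\frac{\omega_+q(0)+cq'(0)}{\omega_+q(0)-cq'(0)}\qquad\text{equals}\qquad \mathcal T(s):=\frac{\omega_+\sigma_-+\sigma_+\omega_-}{\omega_+\sigma_--\sigma_+\omega_-}.
\]
Here $\omega_+=i\eta\sqrt{\alpha(0)-c^2}$. The function $\mathcal T$ does not depend on $\eta$, is holomorphic near $0$, and has a simple zero at $0$ by Lemma \ref{Lroot}.

We first show that $\mathsf R_\eta$ is uniformly bounded. Multiplying \eqref{ode} by $\bar q$ gives
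\[
-\frac{c^2q'(0)\bar q(0)}{\alpha(0)}=\int_0^\infty\Big(\frac{c^2}\alpha\big(|q'|^2+\eta^2|q|^2\big)-\eta^2|q|^2\Big)dx_2 .
\]
For $\Im s>0$ we have $\Im(1/\alpha)>0$. So $q(0)\ne0$, and $-cq'(0)/(q(0)\alpha(0))$ has positive imaginary part. Since $\Im(\omega_+/\alpha(0))\gtrsim\eta$, it follows that $|\mathsf R_\eta|\le C$ on the half-disc, uniformly in $\eta$.

For real $s$, the function $y=q/\sqrt\alpha$ solves $y''=\big(\eta^2(1-\alpha/c^2)+h\big)y$, with $h$ smooth, compactly supported and independent of $\eta$. The coefficient $1-\alpha/c^2$ has a single zero $x_*(s)$, which is simple, and it is negative to the left of $x_*(s)$. The classical connection formula at a simple turning point \cite[Chapter 11, \S3]{O} states that the recessive solution satisfies, up to a common factor,
\[
y(0)=\cos\phi+o(1),\qquad y'(0)=\eta\sqrt{\alpha(0)/c^2-1}\,\big(\sin\phi+o(1)\big)\qquad(\eta\to\infty),
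\]
uniformly in $s$. Here
\[
\phi=\eta\Theta(s)-\frac\pi4,\qquad \Theta(s)=\int_0^{x_*(s)}\sqrt{\alpha/c^2-1}\,dx_2 .
\]
Hence $\mathsf R_\eta(s)=e^{-2i\phi}+o(1)$ for real $s$. The function $L(s)=-2\Theta'(s)$ is continuous and positive.

Fix a small real $s_*\ne0$, and choose $\eta_n\to\infty$ with $e^{-2i\phi}=1$ at $s_*$. Then
\[
\mathsf R_{\eta_n}(s_*+z/\eta_n)\longrightarrow e^{iL(s_*)z}
\]
locally uniformly for real $z$. These functions are holomorphic and uniformly bounded for $\Im z>0$, so by the two-constants theorem the convergence is locally uniform there too. The equation $e^{iL(s_*)z}=\mathcal T(s_*)$ has a solution with
\[
\Im z=L(s_*)^{-1}\log\big(1/|\mathcal T(s_*)|\big)>0 .
\]
By Hurwitz's theorem, $\mathsf R_{\eta_n}=\mathcal T$ at points $s_*+z_n/\eta_n$ with $z_n\to z$. The corresponding modes have $\Re\tau=\Im z_n$, and $\Im z\to\infty$ as $s_*\to0$. Each such mode contradicts \eqref{freq} with $\gamma=\Re\tau$, for every $\mu$. \qed

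\end{document}
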